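\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sC}{\mathsf{c}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\mx}{\mathrm{max}}
\newcommand{\su}{\mathrm{sum}}

\begin{document}

\title{Convergent nonlinear transport coefficients in the presence of long-time tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Nonlinear transport coefficients are derivatives of an equilibrium large deviation function, provided that the current is a power series in the force. This premise is known to hold for exponentially relaxing Markovian dynamics, and long-time correlations are commonly expected to invalidate it. Here we prove that it holds for generalized Langevin dynamics with regular integrable memory, however slowly the memory decays, at any strength of the potential and of the coupling to the bath. The large deviation function of current and activity exists and is analytic near the origin. Every transport coefficient is a finite sum of its derivatives, and the response series converges to the true steady current. We bound, at all orders, the errors caused by a finite observation time and by a Markovian approximation of the bath. The results apply to ratchets in viscoelastic media and to colloids with $t^{-3/2}$ hydrodynamic memory.
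\end{abstract}

The current through a ratchet or a narrow channel is rarely proportional to the applied force. Departures from proportionality are summarized by nonlinear transport coefficients, the Taylor coefficients of the current at zero force. These are useful only if they are finite and if their series reproduces the current. This paper establishes both properties for systems whose surroundings retain a power-law memory of the past, and shows that the coefficients can be obtained from equilibrium fluctuations.

Formal expansions of the response go back to Kubo \cite{kubo}. Their path integral form shows that beyond linear order a time symmetric observable, the activity, enters alongside the current \cite{colangeli,basu}. Gao and Limmer \cite{gao} collected all orders into one object, the equilibrium large deviation function (LDF) of current and activity, whose derivatives give the transport coefficients. Related response relations have since been applied to electrolytes \cite{lesnicki} and developed for general stochastic differential equations \cite{santos}. Gao and Limmer named the assumption of a power series as the primary limitation of their method. Pointing to slowly decaying hydrodynamic correlations \cite{alder} and to non-analytic constitutive laws \cite{kawasaki}, they confined themselves to Markovian systems with microscopic correlation times.

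For such systems the series can be constructed by inverting the equilibrium generator \cite{latorre}, and its convergence follows from a bound on the inverse \cite{iacobucci}. A particle in a liquid or a polymer solution is instead described by a generalized Langevin equation \cite{zwanzig}, often with a kernel that decays as a power of time. Linear response formulas with memory have been derived \cite{maes}. Exponential relaxation and normal diffusion are proved when the bath reduces to finitely many auxiliary variables \cite{ottobre,psv}. For power-law kernels, existence and uniqueness of the equilibrium state are known in confining potentials \cite{glatt,herzog}. To our knowledge, no previous result shows that nonlinear transport coefficients exist for such kernels in a general potential. There is no spectral gap, and the driven state of the system and bath need not even have a square integrable density with respect to equilibrium.

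In this paper we show that the method of Ref.~\cite{gao} remains valid as long as the total friction is finite and the bath dissipates at every frequency. We split the memory at a time $t_c$. The early part is treated exactly, and the system it defines relaxes in a time of order $t_c$. The late part perturbs the path probability by an amount proportional to the friction it carries, which vanishes as $t_c$ grows. We first state and derive the result, and then apply it to a viscoelastic ratchet and to a colloid with hydrodynamic memory. A free particle shows where it must stop. Two technical lemmas are proved in the Appendix.

\section*{Theory and Methodology}

We consider $N$ coordinates $r$ with velocities $v$, driven by a constant force $F$. In units where the masses and $k_BT$ equal 1,
\begin{equation}\label{gle}
\dot r=v,\qquad \dot v=-\nabla V(r)+F-\gamma v-\int_0^t K(t-s)v(s)\,ds+\eta(t).
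\end{equation}
The friction $\gamma$ and the kernel $K(t)$ are real symmetric matrices. The noise $\eta$ is a centered Gaussian process with covariance $2\gamma\delta(t-s)+K(|t-s|)$. The initial state is drawn, independently of $\eta$, from the Gibbs weight $e^{-V-v^2/2}$. Averages are written $\langle\cdot\rangle_F$. We make three assumptions.
\begin{itemize}
\item[(H1)] $V$ is smooth, has a bounded Hessian, and is invariant under a lattice of translations. Modulo this lattice, $e^{-V}$ is normalizable and satisfies a Poincar\'e inequality. This holds for every smooth potential that is periodic in all coordinates.
\item[(H2)] For some $g>0$ and all real $\omega$, $\ \gamma+\int_0^\infty K(t)\cos\omega t\,dt\ge 2g$.
\item[(H3)] $K$ is twice continuously differentiable on $[0,\infty)$, and $|K|+(1+t)|K'|+|K''|\le\kappa(t)$ for a bounded, nonincreasing, integrable function $\kappa$.
\end{itemize}
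The kernel may have either sign, and nothing is assumed to be small. Enlarging $\kappa$ if necessary, we take $\kappa(t)\ge e^{-t}$. The total friction is $\Gamma=\gamma+\int_0^\infty K\,dt\ge 2g$.

\subsection*{Nonlinear coefficients with memory}

We define the current, the activity, and their generating function by
\begin{equation}
J=\frac1t\int_0^t v\,ds,\qquad Q=\frac{\Gamma^{-1}}{t}\int_0^t(\dot v+\nabla V)\,ds,\qquad
\psi_F^t(\lambda_J,\lambda_Q)=\frac1t\ln\big\langle e^{t(\lambda_J\cdot J+\lambda_Q\cdot Q)}\big\rangle_F .
\end{equation}
For $K=0$ these are the observables of Ref.~\cite{gao}, whose biases have the opposite sign. Errors will be measured by
\begin{equation}
\Delta(t)=\frac1t\Big[1+\int_0^\infty\min(s,t)\,\kappa(s)\,ds\Big],\qquad \|k\|_*=\sum_{l\ge0}\|k\|_{H^1(l,l+1)} ,
\end{equation}
where $\|k\|_{H^1}^2=\int(|k|^2+|k'|^2)$. Since $\kappa$ is integrable, $\Delta(t)\to0$.

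\medskip\noindent\textbf{Theorem.} \emph{Assume (H1)--(H3). There is a radius $R>0$, depending only on $V,\gamma,g,\kappa$, and a constant $C$, with the following properties.}

\emph{(a) For $t\ge1$, $\psi^t_F$ extends holomorphically to complex $F,\lambda_J,\lambda_Q$ of modulus less than $2R$. There it converges to a holomorphic LDF $\psi_F$, with $|\psi_F|\le C$ and $|\psi_F^t-\psi_F|\le C\Delta(t)$.}

\emph{(b) For $|F|,|\lambda_J|,|\lambda_Q|<R$,}
\begin{equation}\label{link}
\psi_F(\lambda_J,\lambda_Q)=\psi_0\big(\lambda_J+\tfrac12F,\ \lambda_Q+\tfrac12F\big)-\tfrac14F\cdot\Gamma^{-1}F .
\end{equation}

\emph{(c) Let $F=fe$, with $e$ a unit vector and $f$ real, $|f|<R$. The steady current $\mathcal J(f)=\lim_{t\to\infty}\langle e\cdot J\rangle_F$ exists, and}
\begin{equation}\label{series}
\mathcal J(f)=\sum_{n\ge1}L_nf^n,\qquad L_n=\frac{1}{2^n\,n!}\sum_{j=0}^n\binom nj\,c_{j+1,\,n-j},\qquad |L_n|\le CR^{-n}.
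\end{equation}
\emph{Here $c_{p,q}$ is the limit of $t^{p+q-1}$ times the equilibrium joint cumulant of $p$ copies of $e\cdot J$ and $q$ copies of $e\cdot Q$. All these limits exist. Using the cumulants at a finite time $t\ge1$ changes $L_n$ by at most $CR^{-n}\Delta(t)$.}

\emph{(d) Let $K^\star$ be a symmetric kernel with $K^\star(0)=K(0)$ and $\|K-K^\star\|_*\le1/C$. Its LDF exists, Eqs.~\eqref{link} and \eqref{series} hold for it with the same $R$, and}
\begin{equation}
|L_n-L_n^\star|\le CR^{-n}\|K-K^\star\|_*\qquad\text{for all }n .
\end{equation}

Equation~\eqref{link} has the form found in Ref.~\cite{gao}, with $\Gamma$ in place of $\gamma$. Without memory it follows at once from the ratio of path probabilities. With memory that ratio depends on the whole kernel and is not a function of $J$ and $Q$, so the identity holds only in the long-time limit, whose existence has to be proved.

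Our method borrows from the statistical mechanics of chains. Cassandro and Olivieri \cite{cassandro} proved analyticity at all temperatures by treating a long-range tail as a perturbation on large blocks. They needed an interaction with a finite first moment, without which a chain can have a phase transition \cite{dyson}. Cluster expansions in time have been constructed for Brownian paths with weak long-range interactions \cite{lorinczi,gubinelli}. We need neither a first moment nor weak coupling. The reason is that the relaxation time of the truncated equilibrium dynamics grows only linearly with $t_c$, while its fluctuations obey a Gaussian bound that does not depend on $t_c$.

\subsection*{Separation of fast and slow memory}

The first lemma supplies the truncated dynamics. For a stationary Markov process with invariant measure $\pi$, and a functional $\Phi$ of its path and noise on $[0,\tau]$, define the operator $\sT[\Phi]$ on $L^2(\pi)$ by
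\[
\sT[\Phi]\varphi(x)=\big\langle\Phi\,\varphi(x_\tau)\,\big|\,x_0=x\big\rangle .
\]
Let $\Pi$ be the projection on constants. We write $(\phi,\phi')=\int\phi\cdot\phi'\,ds$ for functions of time, and $\|\phi\|$ for the $L^2$ norm.

\medskip\noindent\textbf{Lemma 1.} \emph{There are constants $t_*,a,C_0\ge1$, depending only on $V,\gamma,g,\kappa$, such that for every $t_c\ge t_*$ there is a kernel $\bar K$ with $\bar K(0)=K(0)$ and the following properties.}

\emph{(i) $K-\bar K=k_1+k_2$, where $k_1$ vanishes on $[0,t_c]$ and $|k_1|+t|k_1'|\le C_0\kappa$. The part $k_2$ and its derivative decay exponentially, and $\|k_2\|_*$ can be made arbitrarily small.}

\emph{(ii) Equation~\eqref{gle} with kernel $\bar K$ and $F=0$ is the marginal of a finite dimensional stationary diffusion, which is invariant under time reversal with $v\to-v$. Its noise is $\eta_0+\sqrt{2g}\,\xi$, with $\xi$ a unit white noise independent of $\eta_0$.}

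\emph{(iii) Let $\tau=at_c$, $\Xi=(\xi,v)$ and $c_0=\max(3/2,\,2/g)$. For all real $\phi\in L^2([0,\tau];\mathbb R^{2N})$,}
\begin{equation}\label{opbounds}
\|\sT[1]-\Pi\|\le\delta:=\tfrac1{25},\qquad \big\|\sT[e^{(\phi,\Xi)}]\big\|\le e^{c_0\|\phi\|^2}.
\end{equation}

We call this diffusion the reference process and write its averages as $\langle\cdot\rangle_{\rm ref}$. Divide $[0,n\tau]$ into $n$ blocks of length $\tau$. A function $h$ of time then has components $h_i$, and an operator $M$ has components $M_{ij}$. With $\|\cdot\|_1$ the trace norm, set
\[
\|M\|_\mx=\max\Big\{\max_i\sum_j\|M_{ij}\|_1,\ \max_j\sum_i\|M_{ij}\|_1\Big\},\qquad \|M\|_\su=\sum_{i,j}\|M_{ij}\|_1,
\]
and likewise $\|h\|_\mx=\max_i\|h_i\|$ and $\|h\|_\su=\sum_i\|h_i\|$. The max norm is submultiplicative. The sum norm of a product is at most the sum norm of one factor times the max norms of the others.

For a trace class operator $M=\sum_\alpha m_\alpha\,\phi_\alpha\otimes\phi'_\alpha$ we define $(\Xi,M\Xi)=\sum_\alpha m_\alpha(\phi_\alpha,\Xi)(\phi'_\alpha,\Xi)$. By Eq.~\eqref{opbounds}, this is the extension from finite rank operators that is continuous in mean.

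\medskip\noindent\textbf{Lemma 2.} \emph{Suppose that Eq.~\eqref{opbounds} holds. There is $\epsilon_0>0$, depending only on $c_0$, such that for all $n$ and all complex $M,h$ with $\|M\|_\mx,\|h\|_\mx\le\epsilon_0$,}
\[
\big\langle e^{(\Xi,M\Xi)+(h,\Xi)}\big\rangle_{\rm ref}=e^{W(M,h)},
\]
\emph{where $W$ is holomorphic, $W(0,0)=0$, $|W|\le n$, and}
\begin{equation}\label{lipW}
|W(M,h)-W(M^\star,h^\star)|\le\frac{2}{\epsilon_0}\big(\|M-M^\star\|_\su+\|h-h^\star\|_\su\big).
\end{equation}
\emph{Redrawing the state of the reference process from $\pi$ at $p$ block boundaries changes $W$ by at most $2p$.}

\subsection*{Derivation of the response series}

\emph{Size of the slow memory.} Let $k=K-\bar K$, extended by zero to negative times, and let $\sk$ be convolution with $k$. The extension is continuous because $k(0)=0$.

The block $\sk_{j+l,j}$ involves $k$ only on $[(l-1)\tau,(l+1)\tau]$. Multiply $k$ by a piecewise linear function that equals 1 there and vanishes outside $I_l=[(l-2)\tau,(l+2)\tau]$, and write the product as a Fourier integral. Each $e^{i\omega(t-s)}$ has trace norm $\tau$ on a block. The Cauchy--Schwarz inequality with weight $1+\tau^2\omega^2$ then gives
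\begin{equation}\label{block}
\theta_l:=\|\sk_{j+l,j}\|_1\le C_N\sqrt\tau\,\big(\|k\|_{L^2(I_l)}+\tau\|k'\|_{L^2(I_l)}\big),
\end{equation}
where $C_N$ depends only on $N$. On the support of $k_1$ we have $\tau\le at$, so $|k_1|+\tau|k_1'|\le aC_0\kappa$. Summing over $l$ and using that $\kappa$ is nonincreasing,
\begin{equation}\label{small}
\|\sk\|_\mx\le\sum_{l\ge0}\theta_l\le C_1a^2\int_{t_c/2}^\infty\kappa\,dt+C(\tau)\|k_2\|_* .
\end{equation}
Neither $a$ nor $C_1$ depends on $t_c$. Choosing first $t_c$ and then $k_2$, we can therefore make $\|\sk\|_\mx\le\epsilon_1/2$ for any prescribed $\epsilon_1>0$.

\medskip\emph{The path weight.} Allow the force to be a bounded function $F(s)$, introduce a bias $\lambda(s)$, and let
\[
\mathcal W_t(F,\lambda)=\ln\langle e^{(\lambda,v)}\rangle_F
\]
on $[0,t]$. We restrict $\sk$, $F$ and $\lambda$ to $[0,t]$ and extend them by zero to a whole number $n$ of blocks. This does not increase any norm. Along a reference path define
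\[
u=\frac{F-\sk v}{\sqrt{2g}},\qquad \sC=\frac{\sk+\sk^{\rm T}}{2g},\qquad \sm=(1+\sC)^{-1}.
\]
The reference path solves Eq.~\eqref{gle}, with kernel $K$ and force $F$, for the noise $\eta_0+\sqrt{2g}\,(\xi-u)$. This noise has the required law if $\xi-u$ is Gaussian with covariance $1+\sC$, independent of $\eta_0$ and of the initial state.

We achieve this by two changes of measure. Girsanov's factor $e^{(u,\xi)-\|u\|^2/2}$ turns $\xi-u$ into a white noise. It is a martingale because the drift grows at most linearly in the noise path \cite[Cor.~3.5.16]{karatzas}. The Gaussian density $\det(1+\sC)^{-1/2}e^{(\xi-u,\,\sC\sm(\xi-u))/2}$ then changes its covariance to $1+\sC$. Since Eq.~\eqref{gle} has a unique solution for each noise path, the product of these factors is the exact weight of the driven dynamics.

The It\^o integral $(\sk v,\xi)$ in this weight agrees with the trace class definition above. Indeed, replace $\sk v$ by its averages over the intervals of a partition. Both definitions then give the same finite sum. As the partition is refined, the averaged operator converges to $\sk$ in trace norm, and the sum converges to the It\^o integral because $\sk v$ has finite variation.

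Collecting terms, we find $\mathcal W_t=w+W(M,h)$ with
\begin{equation}\label{data}
\begin{gathered}
M=\begin{pmatrix}\frac12\sC\sm&-\sm\sk/\sqrt{2g}\\[2pt]0&-\sk^{\rm T}\sm\sk/4g\end{pmatrix},\qquad
h=\begin{pmatrix}\sm F/\sqrt{2g}\\[2pt]\lambda+\sk^{\rm T}\sm F/2g\end{pmatrix},\\[4pt]
w=-\tfrac12\ln\det(1+\sC)-\frac{(F,\sm F)}{4g}.
\end{gathered}
\end{equation}
If $\|\sk\|_\mx\le\min(1,g/2)$, the Neumann series for $\sm$ gives
\[
\|M\|_\mx\le C_g\|\sk\|_\mx,\qquad \|h\|_\mx\le C_g\sqrt\tau\,(\sup|F|+\sup|\lambda|),
\]
with $C_g$ depending only on $g$. We set $\epsilon_1=\min(1,\,g/2,\,\epsilon_0/C_g)$ and fix the reference process according to Eq.~\eqref{small}. The cutoff $t_c$ then depends only on $V,\gamma,g,\kappa$. From here on, constants $C$ may depend on the reference process.

Lemma 2 now applies whenever $\|\sk\|_\mx\le\epsilon_1$ and
\[
\sup|F|,\ \sup|\lambda|<R_0:=\frac{\epsilon_0}{2C_g\sqrt\tau}.
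\]
On this domain $\mathcal W_t$ is holomorphic in $F$ and $\lambda$, and $|\mathcal W_t|\le Cn$. Because $\sm-\sm^\star=\sm(\sC^\star-\sC)\sm^\star$, the data in Eq.~\eqref{data} are Lipschitz in the sum norms. Equation~\eqref{lipW} thus gives
\begin{equation}\label{lip}
|\mathcal W_t-\mathcal W_t^\star|\le C\big(\|\sk-\sk^\star\|_\su+\|F-F^\star\|_\su+\|\lambda-\lambda^\star\|_\su\big),
\end{equation}
with $C$ independent of $t$. Here $\sk^\star$ need not be a convolution, since Eq.~\eqref{data} defines $\mathcal W_t^\star$ for any operator with $\|\sk^\star\|_\mx\le\epsilon_1$.

\medskip\emph{The long-time limit.} Take constant $F$ and $\lambda$, and divide $t=pm\tau$ into $p$ segments of $m$ blocks. Delete the blocks of $\sk$ that connect different segments. By Eq.~\eqref{block} and Lemma 1(i), their sum norm is at most
\[
p\sum_l\min(l,m)\,\theta_l\le Cpm\,\Delta(m\tau).
\]
Next redraw the state from $\pi$ between segments. The segments become independent and identical, so Eq.~\eqref{lip} and the last statement of Lemma 2 give
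\[
\Big|\frac{\mathcal W_{pm\tau}}{pm\tau}-\frac{\mathcal W_{m\tau}}{m\tau}\Big|\le C\Delta(m\tau)\qquad\text{for all }p,m .
\]
Exchanging $p$ and $m$ shows that $\mathcal W_{m\tau}/m\tau$ is a Cauchy sequence. Rounding $t$ up to a multiple of $\tau$ changes $\mathcal W_t$ by at most a constant, again by Eq.~\eqref{lip}. Hence a bounded holomorphic limit $\Psi$ exists, with
\begin{equation}\label{Psi}
|t^{-1}\mathcal W_t(F,\lambda)-\Psi(F,\lambda)|\le C\Delta(t).
\end{equation}

\medskip\emph{The activity.} Let $\sG$ be $\gamma$ plus convolution with $K$, so that $\eta$ has covariance $\sG+\sG^{\rm T}$. Let $b=\Gamma^{-1}\lambda_Q$, regarded as a constant function of time. Integrating Eq.~\eqref{gle} gives
\[
t\lambda_Q\cdot Q=(b,F)-(\sG^{\rm T}b,v)+(b,\eta).
\]
For real $b$, tilting the Gaussian noise by $e^{(b,\eta)}$ shifts its mean by $(\sG+\sG^{\rm T})b$ and produces the factor $e^{(b,\sG b)}$. Therefore
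\begin{equation}\label{cm}
t\,\psi_F^t=(b,F+\sG b)+\mathcal W_t\big(F+(\sG+\sG^{\rm T})b,\ \lambda_J-\sG^{\rm T}b\big).
\end{equation}
Since $\sup|\sG b|$ and $\sup|\sG^{\rm T}b|$ are at most $(|\gamma|+\int\kappa)|\lambda_Q|/2g$, we can choose $R$, a fixed fraction of $R_0$, so that both arguments of $\mathcal W_t$ are smaller than $R_0/2$ on the domain in (a). The right side of Eq.~\eqref{cm} is then the holomorphic extension of $t\psi^t_F$.

The functions $\sG b$ and $\sG^{\rm T}b$ differ from $\lambda_Q$ by at most $|b|\int_s^\infty\kappa$ and $|b|\int_{t-s}^\infty\kappa$ at time $s$. Both differences have sum norm at most $Ct\Delta(t)$. Equations~\eqref{lip}--\eqref{cm} now prove (a), with
\begin{equation}\label{explicit}
\psi_F(\lambda_J,\lambda_Q)=\lambda_Q\cdot\Gamma^{-1}(F+\lambda_Q)+\Psi(F+2\lambda_Q,\ \lambda_J-\lambda_Q).
\end{equation}
Substituting Eq.~\eqref{explicit} on both sides of Eq.~\eqref{link} proves (b).

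Uniform convergence of holomorphic functions implies convergence of all derivatives. The limits $c_{p,q}$ therefore exist, and
\[
\mathcal J(f)=e\cdot\partial_{\lambda_J}\psi_F(0,0)=e\cdot\partial_{\lambda_J}\psi_0(fe/2,\,fe/2).
\]
The constant term vanishes by the symmetry in Eq.~\eqref{parity} below. Taylor's theorem gives Eq.~\eqref{series}, and Cauchy's estimate, applied to $\psi_0$ and to $\psi_0^t-\psi_0$, gives both bounds in (c).

For (d) we keep the same reference process. By Eq.~\eqref{block}, $\|\sk-\sk^\star\|_\mx\le C\|K-K^\star\|_*$, so $\|\sk^\star\|_\mx\le\epsilon_1$. The proofs that the limits exist used only the summability of $\theta_l$ and the integrability of the kernel, so they apply to $K^\star$. Moreover $\|\sk-\sk^\star\|_\su\le Cn\|K-K^\star\|_*$ and $|\Gamma-\Gamma^\star|\le\|K-K^\star\|_*$. Equations~\eqref{lip} and \eqref{explicit} give $|\psi_0-\psi_0^\star|\le C\|K-K^\star\|_*$, and Cauchy's estimate completes the proof.

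\subsection*{Consequences of time reversal}

Time reversal changes the sign of $J$ and leaves $Q$ unchanged. For the kernels $\bar K$ of Lemma 1, $\psi_0$ is thus even in $\lambda_J$. These kernels approach $K$ in the norm $\|\cdot\|_*$ as $t_c\to\infty$. The bound on $\psi_0-\psi_0^\star$ just proved then shows that
\begin{equation}\label{parity}
\psi_0(\lambda_J,\lambda_Q)=\psi_0(-\lambda_J,\lambda_Q),
\end{equation}
so $c_{p,q}=0$ for odd $p$.

A second constraint comes from $\psi_F(0,0)=0$. By Eq.~\eqref{link}, $\psi_0(F/2,F/2)$ is exactly quadratic in $F$, which gives
\[
3c_{2,1}+c_{0,3}=0,\qquad c_{4,0}+6c_{2,2}+c_{0,4}=0 .
\]
The second order version of this sum rule was used, without memory, in Ref.~\cite{gao}. The first three coefficients become
\begin{equation}\label{low}
L_1=\frac{c_{2,0}}{2},\qquad L_2=\frac{c_{2,1}}{4}=-\frac{c_{0,3}}{12},\qquad L_3=\frac{c_{4,0}+3c_{2,2}}{48}=\frac{c_{4,0}-c_{0,4}}{96}.
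\end{equation}
The first is the Einstein relation. The second says that rectification is fixed by the skewness of the activity alone. Through third order no joint statistics are needed, so an importance sampling calculation can bias one observable at a time.

\section*{Models}

\subsection*{Ratchet in a viscoelastic medium}

Take a particle in the ratchet potential $V(r)=\sin(r+\frac12\sin r)$ of Ref.~\cite{gao}, or in any other smooth periodic potential, with $\gamma>0$ and
\[
K(t)=K_0(1+t/t_0)^{-\alpha},\qquad K_0>0,\quad \alpha>1 .
\]
This kernel is a positive superposition of decaying exponentials, so its cosine transform is positive and (H2) holds with $g=\gamma/2$. Assumption (H3) is immediate. All $L_n$ therefore exist, and their series converges, for every barrier height, every $K_0$ and every $\alpha>1$.

For $\alpha<2$, the error from an observation time $t$ is $O(R^{-n}t^{1-\alpha})$, with the same exponent at every order. The cloning algorithm \cite{giardina} requires a finite Markovian state. By (d), running it on a sufficiently fine reference process with cutoff $t_c$ introduces a systematic error $O(R^{-n}t_c^{1-\alpha})$.

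The usual operator expansion cannot give this result. To see why, represent a power law as $K=\sum_j\sigma_j^2e^{-\omega_jt}$, as in Ref.~\cite{glatt}. The auxiliary variables $z_j$ are independent unit Gaussians in equilibrium, with drifts $-\omega_jz_j-\sigma_jv$. In a steady state with current $\mathcal J$ their means are $-\sigma_j\mathcal J/\omega_j$, so that
\[
\sum_j\langle z_j\rangle^2=\mathcal J^2\int_0^\infty tK(t)\,dt .
\]
For $\alpha\le2$ this is infinite whenever $\mathcal J\ne0$. By Bessel's inequality, such a state has no square integrable density with respect to equilibrium. The density expanded in Ref.~\cite{iacobucci} does not exist, yet the current is analytic.

\subsection*{Colloid with hydrodynamic memory}

The friction on a sphere in a three dimensional fluid has the Laplace transform $\Gamma(1+\sqrt{st_f})$, apart from an added mass, where $t_f$ is the time for vorticity to diffuse across the sphere \cite{bixon}. We use
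\[
\sqrt s=\frac1\pi\int_0^\infty\frac{s}{s+\omega}\,\frac{d\omega}{\sqrt\omega}
\]
and cut off the integral at a molecular rate $\omega_m$. This gives Eq.~\eqref{gle} with
\[
\gamma=\Gamma\Big(1+\frac2\pi\sqrt{\omega_mt_f}\Big),\qquad
K(t)=-\frac{\Gamma\sqrt{t_f}}{\pi}\int_0^{\omega_m}\sqrt\omega\,e^{-\omega t}\,d\omega\simeq-\frac{\Gamma\sqrt{t_f}}{2\sqrt\pi}\,t^{-3/2}.
\]
Since $\gamma-\int|K|=\Gamma$, (H2) holds with $2g=\Gamma$, and (H3) holds with $\kappa\propto(1+t)^{-3/2}$. For a colloid in a periodic landscape, the tail observed by Alder and Wainwright \cite{alder} is thus compatible with a convergent response series. It appears only in the slow approach, $\Delta(t)=O(t^{-1/2})$, of the cumulants to their limits.

\subsection*{Free particle}

For $V=0$ and $N=1$ the dynamics is linear. Let $\hat K$ be the Laplace transform of $K$, and set $\hat\mu(s)=1/[s+\gamma+\hat K(s)]$. The mean displacement has the Laplace transform $F\hat\mu/s^2$, and the equilibrium mean squared displacement has the transform $2\hat\mu/s^2$.

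If $\Gamma=0$, the mobility $\hat\mu(0^+)$ is infinite and $L_1$ does not exist. If $K$ is positive and not integrable, the mobility vanishes and no force produces a steady drift. The condition $0<\Gamma<\infty$ in the theorem is therefore the boundary of normal transport.

If $K\sim t^{-\alpha}$ with $1<\alpha<2$, then $\hat\mu(s)-1/\Gamma$ is of exact order $s^{\alpha-1}$. The mean squared displacement cannot then equal $2t/\Gamma+o(t^{2-\alpha})$. Hence the exponent of the error $\Delta(t)$ cannot be improved, even for $L_1$.

\section*{Discussion and Conclusion}

We have shown that nonlinear transport coefficients can be computed from an equilibrium LDF without assuming a power series, a Markovian dynamics or a microscopic correlation time. The radius of convergence is at least a constant times $t_c^{-1/2}$, where $t_c$ is a time beyond which the kernel carries only a fixed small friction. It does not depend on the slowest relaxation rate in the bath. The relation between driven and biased ensembles keeps its Markovian form, with the total friction replacing the instantaneous one.

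The result has several limits. The bath in Eq.~\eqref{gle} is linear. In a real fluid a moving body also advects the slow modes, and mode coupling theory predicts non-analytic terms from effects of this kind \cite{kawasaki}. Our theorem does not exclude them. It shows that slow decay of correlations is not sufficient to produce them. The particles may interact, but $R$ depends on their number through $V$. We have also assumed a white noise component in the bath and a constant mechanical force, and we make no claim about forces larger than $R$. The constants have not been optimized.

Within these limits, the method of Gao and Limmer can be applied in solvents with power-law memory. Equation~\eqref{low} reduces what has to be sampled, and parts (c) and (d) of the theorem control the two approximations that any such calculation makes.

\section*{Appendix}

\subsection*{Construction of the reference process}

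We prove parts (i) and (ii) of Lemma 1. Write $\tilde K(\omega)=\int_0^\infty K\cos\omega t\,dt$. Letting $\omega\to\infty$ in (H2) shows that $\gamma_1:=\gamma-g\ge g$. Define
\[
K_1(t)=K(t)+\Omega\gamma_1e^{-\Omega t},\qquad \tilde K_1=\tilde K+\gamma_1\frac{\Omega^2}{\Omega^2+\omega^2}.
\]
Put $\rho^2=g/(2|\gamma_1|)$. For $|\omega|\le\rho\Omega$, (H2) gives $\tilde K_1\ge g-\gamma_1\omega^2/\Omega^2\ge g/2$. For $|\omega|\ge\rho\Omega$, two integrations by parts give $|\tilde K|\le(|K'(0)|+\int|K''|)/\omega^2$, while the added term is at least $g\Omega^2/[(1+\rho^{-2})\omega^2]$. We can therefore fix $\Omega\ge2$ so that $\tilde K_1\ge c/(1+\omega^2)$ for some $c>0$.

Let $\chi$ be a smooth function with $0\le\chi\le1$, equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Set
\[
K_+(t)=e^{t/t_c}\chi(t/t_c)K_1(t).
\]
As $t_c\to\infty$, the difference $K_+-K_1$ and its second derivative tend to zero in $L^1$, by dominated convergence, and its first derivative at $t=0$ tends to zero. The same integrations by parts give $\sup_\omega(1+\omega^2)|\tilde K_+-\tilde K_1|\to0$. Hence $\tilde K_+\ge0$ for $t_c\ge t_*$, where $t_*$ depends only on $\gamma,g,\kappa$.

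The function $K_+$ vanishes beyond $2t_c$. Its cosine series on $[0,P]$, with $P\ge2t_c$, is
\[
\sum_{j\ge0}\nu_j\cos\omega_jt,\qquad \omega_j=\frac{\pi j}{P},\qquad \nu_j=\frac{2-\delta_{j0}}{P}\,\tilde K_+(\omega_j)\ge0 .
\]
It converges absolutely and in $H^1(0,P)$. Keep finitely many terms, add the omitted coefficients to $\nu_0$, and call the result $S(t)$. Then $S(0)=K_1(0)$. We define
\[
\bar K=e^{-t/t_c}S-\Omega\gamma_1e^{-\Omega t},\qquad k_1=[1-\chi(t/t_c)]K_1,\qquad k_2=e^{-t/t_c}(K_+-S).
\]
Then $K-\bar K=k_1+k_2$, and the bound on $k_1$ follows from (H3). Taking first $P$ and then the number of terms large makes $\|k_2\|_*$ arbitrarily small. This proves (i).

Give each cosine a pair of variables $z_j=(z_j',z_j'')\in\mathbb R^{2N}$. Let $\Lambda$ be the antisymmetric matrix that rotates each pair at frequency $\omega_j$, and let $\Sigma z=\sum_j\nu_j^{1/2}z_j'$. Then $\Sigma e^{t\Lambda}\Sigma^{\rm T}=S(t)$ and $\Sigma\Sigma^{\rm T}=K_1(0)$. With $\sigma=\gamma_1^{1/2}$ and independent unit white noises $\xi,\xi_z,\xi_y$, the reference process is $\dot r=v$ and
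\begin{align*}
\dot v&=-\nabla V-\gamma v+\Sigma z+\sqrt\Omega\,\sigma y+\sqrt{2g}\,\xi-\sqrt2\,\sigma\xi_y,\\
\dot z&=\Lambda z-z/t_c-\Sigma^{\rm T}v+\sqrt{2/t_c}\,\xi_z,\\
\dot y&=-\Omega y+\sqrt\Omega\,\sigma v+\sqrt{2\Omega}\,\xi_y .
\end{align*}
It starts from $\pi\propto e^{-V-(v^2+z^2+y^2)/2}$.

Solving the linear equations for $z$ and $y$ produces the kernel $\bar K$. The variable $z$ contributes a noise with covariance $e^{-|t|/t_c}S(|t|)$. The free part of $\sqrt\Omega\,\sigma y$, combined with $-\sqrt2\,\sigma\xi_y$, contributes $2\gamma_1\delta(t)-\Omega\gamma_1e^{-\Omega|t|}$. These two noises form $\eta_0$, and adding $\sqrt{2g}\,\xi$ gives the required covariance.

The generator is $\mathcal L=\mathcal A+\mathcal S$. The part
\[
\mathcal A=v\cdot\nabla_r+(\Sigma z-\nabla V)\cdot\nabla_v+(\Lambda z-\Sigma^{\rm T}v)\cdot\nabla_z
\]
is antisymmetric in $L^2(\pi)$. The part $\mathcal S$ is symmetric, with Dirichlet form
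\begin{equation}\label{dirichlet}
\mathcal E(\varphi)=g\|\nabla_v\varphi\|^2+t_c^{-1}\|\nabla_z\varphi\|^2+\|(\sqrt\Omega\,\nabla_y-\sigma\nabla_v)\varphi\|^2 .
\end{equation}
Thus $\pi$ is invariant. Changing the signs of $v$, $z''$ and $y$ reverses $\mathcal A$ and preserves $\mathcal S$, which proves (ii).

\subsection*{Relaxation and fluctuations of the reference process}

We prove Lemma 1(iii). Norms and inner products in this subsection are those of $L^2(\pi)$. Computations are done on smooth test functions and extend by density. The constants $c,C$ depend only on $V,\gamma,g,\kappa$, and not on $t_c$ or the number of cosines.

For the first bound we follow the hypocoercivity argument of Dolbeault, Mouhot and Schmeiser \cite{dms}, keeping track of $t_c$. Let $\sP$ average over $v,z,y$, and let $\varphi^\perp=\varphi-\sP\varphi$. Equation~\eqref{dirichlet} controls $\nabla_v\varphi$, $\nabla_z\varphi$ and $\nabla_y\varphi$, so the Gaussian Poincar\'e inequality gives
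\[
\mathcal E(\varphi)\ge(c/t_c)\,\|\varphi^\perp\|^2 .
\]
Set $X=\mathcal A\sP=v\cdot\nabla_r\sP$, $H=X^*X=(-\nabla_r^2+\nabla V\cdot\nabla_r)\sP$ and $B=(1+H)^{-1}X^*$. Since $\sP X=0$, we have $B\varphi=B\varphi^\perp$. Functional calculus gives $\|B\|\le\frac12$ and $\|XB\|\le1$.

Let $\varphi$ have zero mean. We need three estimates. First, by (H1),
\[
\langle B\mathcal L\sP\varphi,\varphi\rangle=\langle H(1+H)^{-1}\sP\varphi,\sP\varphi\rangle\ge c\|\sP\varphi\|^2 .
\]
Second, $\mathcal S$ annihilates functions of $r$, so
\[
|\langle B\varphi,\mathcal L\varphi\rangle|=|\langle XB\varphi,\varphi^\perp\rangle|\le\|\varphi^\perp\|^2 .
\]
Third, $B^*\varphi=v\cdot\nabla\zeta$ with $\zeta=(1+H)^{-1}\sP\varphi$, and
\[
\mathcal L^*B^*\varphi=H\zeta-\sum_{i,j}(v_iv_j-\delta_{ij})\,\partial_i\partial_j\zeta+(\sqrt\Omega\,\sigma y-\Sigma z-\gamma v)\cdot\nabla\zeta .
\]
Integration by parts gives $\sum_{i,j}\|\partial_i\partial_j\zeta\|^2\le\|H\zeta\|^2+\sup|\mathrm{Hess}\,V|\,\|\nabla\zeta\|^2$. The covariance of $\Sigma z$ is $K_1(0)$, whatever $t_c$ is. Hence $\|\mathcal L^*B^*\varphi\|\le C\|\sP\varphi\|$, and
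\[
|\langle B\mathcal L\varphi^\perp,\varphi\rangle|\le C\|\varphi^\perp\|\,\|\sP\varphi\| .
\]

Along $\partial_t\varphi=\mathcal L\varphi$, the functional $\mathcal H=\frac12\|\varphi\|^2-\varepsilon\langle B\varphi,\varphi\rangle$ therefore satisfies
\[
\dot{\mathcal H}\le-\Big(\frac c{t_c}-\varepsilon\Big)\|\varphi^\perp\|^2-\varepsilon c\|\sP\varphi\|^2+\varepsilon C\|\varphi^\perp\|\,\|\sP\varphi\| .
\]
Take $\varepsilon$ to be a small constant divided by $t_c$. Then $\dot{\mathcal H}\le-(c'/t_c)\|\varphi\|^2$ and $\frac14\|\varphi\|^2\le\mathcal H\le\frac34\|\varphi\|^2$. It follows that $\|e^{t\mathcal L}-\Pi\|\le2e^{-c_1t/t_c}$, with $c_1$ independent of $t_c$. We choose $a\ge1$ with $2e^{-c_1a}\le\delta$.

For the second bound, let $\phi=(\phi_1,\phi_2)$ be piecewise constant. By the Feynman--Kac formula, $\sT[e^{(\phi,\Xi)}]$ is the time ordered exponential of
\[
\mathcal L+\sqrt{2g}\,\phi_1\cdot\nabla_v+\tfrac12|\phi_1|^2+\phi_2\cdot v .
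\]
Gaussian integration by parts gives $\langle\varphi,v\varphi\rangle=2\langle\varphi,\nabla_v\varphi\rangle$ for real $\varphi$. The quadratic form of this operator is thus at most
\[
-g\|\nabla_v\varphi\|^2+|\sqrt{2g}\,\phi_1+2\phi_2|\,\|\varphi\|\,\|\nabla_v\varphi\|+\tfrac12|\phi_1|^2\|\varphi\|^2\le\Big(\tfrac32|\phi_1|^2+\tfrac2g|\phi_2|^2\Big)\|\varphi\|^2 .
\]
Integrating over time gives the bound. Fatou's lemma extends it to all square integrable $\phi$.

\subsection*{The cluster expansion}

We prove Lemma 2. We work in the larger domain $\|M\|_\mx,\|h\|_\mx\le2\epsilon_0$, and set $\epsilon=8\epsilon_0$.

\emph{Moments.} If $|\Phi|\le\Phi'$, then $\|\sT[\Phi]\|\le\|\sT[\Phi']\|$. Let $\phi$ be real with $\|\phi\|=1$. By Eq.~\eqref{opbounds} and Chernoff's bound, the indicator of $|(\phi,\Xi)|>s$ gives an operator of norm at most $\min(1,2e^{-s^2/4c_0})$. Let $Y\ge0$ be a random variable with exactly this tail probability, and let $\mathbb E$ denote its expectation. Integrating over $s$ and using the inequality of arithmetic and geometric means, we obtain
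\begin{equation}\label{moment}
\Big\|\sT\Big[\prod_{\alpha=1}^d(\phi_\alpha,\Xi)\Big]\Big\|\le\mathbb E\,Y^d
\end{equation}
for any real unit vectors $\phi_1,\dots,\phi_d$.

Write the exponent in Lemma 2 as $\sum_iU_i+\sum_{i<j}U_{ij}$, where $U_i$ involves only block $i$ and $U_{ij}$ couples blocks $i$ and $j$. Take singular value decompositions of the real and imaginary parts of $M$. Then $U_{ij}$ is a sum of products $(\phi,\Xi_i)(\phi',\Xi_j)$ of real unit vectors. The absolute values of its coefficients add up to at most $\epsilon p_{ij}$, where $p_{ij}=p_{ji}$ and $\sum_jp_{ij}\le1$. The same holds for the linear and quadratic parts of $U_i$, each with total at most $\epsilon$.

In the power series of the exponential, every term is a product of functionals of single blocks. Its average is $\langle1,\sT[\Phi_1]\cdots\sT[\Phi_n]1\rangle$. By Eq.~\eqref{moment}, the series is dominated term by term by the one obtained from the substitutions
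\begin{equation}\label{major}
U_i\to\epsilon(Y_i+Y_i^2),\qquad U_{ij}\to\epsilon p_{ij}Y_iY_j ,
\end{equation}
with independent copies $Y_i$ of $Y$. For small $\epsilon$ the dominating series converges, which justifies the rearrangements below.

\emph{Polymers.} Write every factor $e^U$ as $1+(e^U-1)$ and expand. A chosen factor $e^{U_{ij}}-1$ is called a link, and a block touched by any chosen factor is called active. In each inactive block write $\sT[1]=\Pi+(\sT[1]-\Pi)$ and expand again.

Group the blocks not assigned $\Pi$ into components, joining two blocks if they are adjacent or linked. The operator product factorizes at every $\Pi$, so each term factorizes over components. Consequently
\[
\big\langle e^{(\Xi,M\Xi)+(h,\Xi)}\big\rangle_{\rm ref}=\sum_{\{D_\alpha\}}\prod_\alpha z(D_\alpha).
\]
The sum runs over families of nonempty sets of blocks, called polymers, at mutual distance at least 2. The weight $z(D)$ is the sum of all terms whose only component is $D$. It depends only on $M_{ij}$ and $h_i$ with $i,j\in D$.

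\emph{Weights.} Each inactive block of $D$ contributes a factor $\delta$. After the substitution \eqref{major}, we use $e^x-1\le\delta^2(e^{x/\delta^2}-1)$ for $x\ge0$. A chosen factor touches at most two blocks, so this yields a factor $\delta$ for each active block as well, at the cost of replacing $\epsilon$ by $\epsilon'=\epsilon/\delta^2$.

Every term in $z(D)$ has a spanning tree whose edges are adjacent pairs or links. For a tree edge between non-adjacent blocks we use $e^x-1\le xe^x$. We sum freely over all other factors, using $\sum_{i<j}p_{ij}Y_iY_j\le\frac12\sum_iY_i^2$. Put $\beta=\max(1,\sqrt{\epsilon'}\,Y)$ and $q_{ij}=p_{ij}+\mathbf 1_{|i-j|=1}$, so that $\sum_jq_{ij}\le3$. The result is
\[
|z(D)|\le\delta^{|D|}\sum_{\text{trees on }D}\ \prod_{\text{edges }ij}q_{ij}\ \prod_{i\in D}\mathbb E\big[\beta^{d_i}e^{\epsilon'(Y+2Y^2)}\big],
\]
where $d_i$ is the degree of $i$ in the tree.

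Multiply by $e^{|D|}$ and sum over the sets $D$ that contain a given block, taken as the root. Give the root one extra power of $\beta\ge1$. Let $s_m$ be the largest value, over all roots, of this sum restricted to trees of height at most $m$, and let $s_{-1}=0$. Summing over the unordered children of the root gives
\[
s_{m+1}\le e\delta\sum_{j\ge0}\frac{(3s_m)^j}{j!}\,\mathbb E\big[\beta^{j+1}e^{\epsilon'(Y+2Y^2)}\big]
=e\delta\,\mathbb E\big[\beta\,e^{3s_m\beta+\epsilon'(Y+2Y^2)}\big].
\]
At $s_m=1/3$, the right side tends to $e^2/25<1/3$ as $\epsilon'\to0$, by dominated convergence. For $\epsilon_0$ small, depending only on $c_0$, induction therefore gives $s_m\le1/3$ for all $m$.

A polymer incompatible with $D$ contains one of the at most $3|D|$ blocks within distance 1 of $D$. Hence
\begin{equation}\label{kp}
\sum_{D'\text{ incompatible with }D}|z(D')|\,e^{|D'|}\le|D| .
\end{equation}

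\emph{The logarithm.} We now use the theorem of Koteck\'y and Preiss \cite{kp}. Under condition \eqref{kp}, the polymer sum equals $e^W$, where $W$ is an absolutely convergent sum over clusters of polymers. Each term depends only on the weights of the polymers in its cluster. The terms of the clusters incompatible with a given $D$ have absolute values adding up to at most $|D|$.

In particular, the clusters that contain a given block contribute at most 1. Thus $W$ is holomorphic and $|W|\le n$. Changing a single $M_{ij}$ or $h_i$ affects only clusters that contain block $i$, so it changes $W$ by at most 2. At any point of the domain in Lemma 2, such an entry can be varied over a complex disc of radius $\epsilon_0$ without leaving the larger domain. Cauchy's estimate bounds the corresponding derivative of $W$ by $2/\epsilon_0$. Integrating along a straight line gives Eq.~\eqref{lipW}.

Finally, redrawing the state between blocks $i$ and $i+1$ inserts $\Pi$ into the operator product. This preserves all the bounds above and alters only the weights of polymers that contain block $i$. Each such boundary therefore changes $W$ by at most 2, which completes the proof.

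\end{document}
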